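# Short proofs of the Farjoun–Segev tower theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farjoun and Segev attach two towers to a group homomorphism. They prove a stability theorem for each, and identify the kernel of the free normal closure with a relative homology group. Each of their three proofs quotes a substantial outside result. We give short direct proofs of all three theorems and strengthen both stability theorems. The argument for the normalizers tower takes about a page. It includes a complete proof of Wielandt's automorphism tower theorem that uses no simple groups, components or nilpotent residuals.

## 1. Statements and earlier work

Fix a group homomorphism $\varphi\colon\Gamma\to G$. Automorphisms act on the right, and $X'$ is the commutator subgroup of $X$. A tower *terminates* if all its arrows from some finite stage on are isomorphisms.

### The normalizers tower

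The *injective normalizer* of $\varphi$ [FS1, Definition 7.5] is
$$N(\varphi)=\{(\tau,g)\in \operatorname{Aut}(\Gamma)\times G:\ \varphi(\gamma^\tau)=\varphi(\gamma)^g\text{ for all }\gamma\in\Gamma\}.$$
The map $\varphi$ factors as $\Gamma\xrightarrow{\iota}N(\varphi)\to G$. Here $\iota(\gamma)=(\text{conjugation by }\gamma,\ \varphi(\gamma))$, and the second map is the projection.

Put $\Gamma^0=\Gamma$ and $\varphi^0=\varphi$. Let $\varphi^{i+1}\colon\Gamma^{i+1}=N(\varphi^i)\to G$ be the projection. This gives the *normalizers tower* $\Gamma^0\to\Gamma^1\to\cdots$. For $G=1$ it is the automorphism tower of $\Gamma$.

**Theorem 1.** *If $\Gamma$ and $G$ are finite and $Z(\Gamma)\cap\ker\varphi=1$, then the normalizers tower terminates.*

Farjoun and Segev [FS1, Theorems 1.11 and 8.3] assume the stronger condition $Z(\ker\varphi)=1$. Our condition says exactly that the first arrow of the tower is injective. It holds, for example, for every homomorphism from a centerless group.

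### The normal closures tower

A *crossed module*, or *normal map*, is a homomorphism $n\colon M\to G$ with an action of $G$ on $M$ such that $n(a^g)=n(a)^g$ and $a^{n(b)}=a^b$. The *free normal closure* $\Gamma\to\Gamma^\varphi\to G$ is the initial factorization of $\varphi$ whose second map is a crossed module. Morphisms of such factorizations are required to be $G$-equivariant.

Put $\Gamma_1=G$ and $\varphi_1=\varphi$. Let $\varphi_{i+1}\colon\Gamma\to\Gamma_{i+1}=\Gamma^{\varphi_i}$ be the canonical map. This gives the *normal closures tower* $\cdots\to\Gamma_2\to\Gamma_1$.

Write $H_*(G,\Gamma)$ for the reduced integral homology of the mapping cone of $B\Gamma\to BG$.

**Theorem 2** ([FS1, Theorems 1.4 and 5.4]). *Let $\Gamma$ and $G$ be arbitrary groups, and suppose that $\varphi(\Gamma)$ normally generates $G$. Then $\Gamma^\varphi\to G$ is the initial central extension of $G$ equipped with a lift of $\varphi$. Its kernel is $H_2(G,\Gamma)$.*

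**Theorem 3.** *Let $\Gamma$ and $G$ be finite, with $|G|=\prod_p p^{a_p}$, and suppose that $\varphi(\Gamma)$ normally generates $G$. Then the normal closures tower terminates, and for every $i$,*
$$|\Gamma_i|\quad\text{divides}\quad|\Gamma|\prod_p p^{a_p(a_p+1)/2}.$$

Farjoun and Segev [FS1, Theorems 1.7 and 4.1] prove termination with the bound $|\Gamma|\,t^{(\log_\ell t+1)/2}$. Here $t=|G|$ and $\ell$ is the least prime divisor of $t$; for $t=1$ the bound is read as $|\Gamma|$. Their bound follows from ours, because $a_p\le\log_\ell t$.

For the inclusion $C_3\le A_5$ their bound exceeds $4\cdot10^6$. Ours is $360$, which is already the order of $\Gamma_2$ [FS1, Example 6.3].

### Earlier proofs and what is new

**Theorem 1.** The proof in [FS1] uses a seven-part lemma and a description of certain automorphisms by 1-cocycles. It then quotes Wielandt's theorem that the order of a finite group is bounded in terms of any subnormal subgroup with trivial centralizer ([W], [R, 13.5.2]). The difficulty lies in that theorem.

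Later treatments of Wielandt's theorem include [S1], [S2], [P] and [T, Chapter 2]. The shortest I know is the one in [I, Chapter 9]. It uses the theory of components, the self-centralizing property of the generalized Fitting subgroup, and Schenkman's theorem on the centralizer of the nilpotent residual.

Proposition 4 below proves a more general, relative form of Wielandt's bound without these tools. The main simplification is its Step 2, a short induction on subgroups that are minimal among nonabelian normal subgroups. The relative form also lets us work with $\Gamma$ in place of $\ker\varphi$. This removes the cocycle argument and weakens the hypothesis.

Several ingredients are classical: the strategy of bounding a self-centralizing normal subgroup, the facts about $O^p$ in Step 1, and the induction proving (2) below (compare [R, 13.5.3]). The shape of the induction in Step 2 comes from the usual proof of Wielandt's result that minimal normal subgroups normalize subnormal subgroups [I, Chapter 2].

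**Theorem 2.** The proof in [FS1] quotes the universal relative central extension of [FS2]. Both [FS2] and Ivanov and Mikhailov [IM, §2] construct it by classifying all relative central extensions by $H^2$ and applying the universal coefficient theorem. The theorem can also be deduced from the two-dimensional van Kampen theorem of Brown and Higgins [BH].

We need neither the classification nor the van Kampen theorem. We adapt the classical construction of the universal central extension of a perfect group [M, §5], and obtain $\Gamma^\varphi$ by a single formula.

**Theorem 3.** The proof in [FS1], which is reused in [FS2], quotes a theorem of Kurdachenko, Otal and Subbotin [KOS]. The finite case of that theorem rests on Kaloujnine's stability theorem, Zaitsev's module decomposition and Wiegold's bound [Wg]. Working one prime at a time removes the first two and improves the estimate. What remains is a classical transfer argument and the $p$-group case of Wiegold's bound, whose short proof we include.

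## 2. The normalizers tower

For a finite group $X$, let $O_p(X)$ be its largest normal $p$-subgroup. Let $O^p(X)$ be the subgroup generated by the $p'$-elements, that is, the elements of order prime to $p$. Then $X/O^p(X)$ is a $p$-group.

Let $F(X)=\prod_pO_p(X)$ be the Fitting subgroup. If $X\trianglelefteq Y$, then $O_p(X)\trianglelefteq Y$, so $F(X)\le F(Y)$. Hence the Fitting subgroup contains every abelian subnormal subgroup.

We use two other elementary facts:

- A finite $p$-group acting on a nontrivial finite $p$-group fixes a nonidentity element.
- If $[[S,Y],Y]=1$, then $Y'$ centralizes $S$. This is a case of the three subgroups lemma.

**Proposition 4.** *Let $H$ be a finite group, $S$ a subnormal subgroup of order $s$, and $N$ a normal subgroup with $C_N(S)=1$. Then $|N|\le (s!)!\cdot s!$.*

Wielandt's bound is the case $N=H$.

*Proof.* Fix a chain $S=H_0\trianglelefteq H_1\trianglelefteq\cdots\trianglelefteq H_n=H$. Put $F=F(N)$ and $C=C_N(F)$. Both are normal in $H$.

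**Step 1: $|F|$ divides $s!$.** Let $P=O_p(N)$ and $R=O^p(S)$. The subgroup $S$ is subnormal of $p$-power index in $SP$. Descending a subnormal chain from $SP$ to $S$, whose factors are $p$-groups, we see that every $p'$-element of $SP$ lies in $S$. Thus $R=O^p(SP)$, and so $P$ normalizes $R$.

The $p$-group $S/R$ acts on the $p$-group $C_P(R)$, and its fixed points lie in $C_N(S)=1$. Therefore $C_P(R)=1$. So $P$ permutes the elements of $R$ faithfully, and $|P|$ divides $s!$. This holds for every prime $p$, which proves Step 1.

Now consider the nonabelian normal subgroups of $H_i$ that are contained in $C$. Let $\mathcal M_i$ be the set of minimal members of this collection. It may be empty, and its members need not be minimal normal subgroups.

**Step 2: every $Y\in\mathcal M_i$ lies in $S$.** We use induction on $i$, the case $i=0$ being trivial. Let $i\ge1$ and put $A=Y\cap H_{i-1}$. Since $Y$ and $H_{i-1}$ are normal in $H_i$, we have $[S,Y]\le A$.

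Suppose that $A$ is abelian. As $A$ is subnormal in $N$, it lies in $F$, so $Y$ centralizes it. Then $[[S,Y],Y]=1$, and so $Y'\le C_N(S)=1$. This is a contradiction.

Thus $A$ is nonabelian, and so contains some $T\in\mathcal M_{i-1}$. The $H_i$-conjugates of $T$ all belong to $\mathcal M_{i-1}$, so they lie in $S$ by induction. They generate $Y$, by the minimality of $Y$. Hence $Y\le S$.

**Step 3: the bound.** Let $D$ be the subgroup generated by the members of $\mathcal M_n$. Then $D\trianglelefteq H$, and $D\le S$ by Step 2.

The normal subgroup $C_C(D)$ of $H$ is abelian. Otherwise it would contain a member of $\mathcal M_n$, which would then centralize itself. Hence $C_C(D)\le F$. Since $N/C$ embeds in $\operatorname{Aut}F$ and $C/C_C(D)$ embeds in $\operatorname{Aut}D$,
$$|N|\le|F|\,|\operatorname{Aut}F|\,|\operatorname{Aut}D|\le |F|!\cdot|D|!\le(s!)!\cdot s!.\qquad\square$$

*Proof of Theorem 1.* Put $K_i=\ker\varphi^i$. The kernel of $\iota\colon\Gamma^i\to\Gamma^{i+1}$ is $Z(\Gamma^i)\cap K_i$. The definition of $N(\varphi^i)$ gives
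$$\iota(\gamma)^{(\tau,g)}=\iota(\gamma^\tau).$$
So if $\iota$ is injective, we may regard $\Gamma^i$ as a normal subgroup of $\Gamma^{i+1}$ on which $(\tau,g)$ acts as $\tau$. The elements of $K_{i+1}$ have the form $(\tau,1)$, and therefore
$$C_{K_{i+1}}(\Gamma^i)=1.\tag{1}$$
In particular $Z(\Gamma^{i+1})\cap K_{i+1}=1$, so the next arrow is injective too. By the hypothesis and induction, the tower is a chain of finite groups $\Gamma^0\trianglelefteq\Gamma^1\trianglelefteq\cdots$ satisfying (1). Also $K_n\cap\Gamma^i=K_i$ for $i\le n$.

We claim that
$$C_{K_n}(\Gamma^m)=1\qquad\text{for all }m<n.\tag{2}$$
Use induction on $n-m$, starting from (1). Let $n\ge m+2$ and $B=C_{K_n}(\Gamma^m)$. The group $\Gamma^{m+1}$ normalizes $B$ and lies in $\Gamma^{n-1}\trianglelefteq\Gamma^n$. Hence
$$[B,\Gamma^{m+1}]\le B\cap\Gamma^{n-1}=C_{K_{n-1}}(\Gamma^m)=1.$$
Thus $B\le C_{K_n}(\Gamma^{m+1})=1$, which proves (2).

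For $n\ge1$, apply Proposition 4 with $H=\Gamma^n$, $S=\Gamma^0$ and $N=K_n$. With $s=|\Gamma|$, it gives
$$|\Gamma^n|\le|G|\,|K_n|\le|G|\cdot(s!)!\cdot s!.$$
An ascending chain of groups of bounded order is eventually constant. $\square$

## 3. The free normal closure

We use the homology sequence of a triple and the following standard fact.

> If $W\to G$ is surjective with kernel $R$, then $H_2(G,W)\cong R/[W,R]$, and the boundary map to $H_1(W)=W/W'$ is induced by the inclusion of $R$.

This is the relative Hurewicz theorem [H, Theorem 4.37] for the 1-connected pair $(BG,BW)$. Indeed, $\pi_2(BG,BW)=R$, and $W$ acts on it by conjugation.

*Proof of Theorem 2.* A crossed module has normal image and central kernel. So a crossed module through which $\varphi$ factors is a central extension of $G$, with $G$ acting through conjugation by preimages. Conversely, this action makes every central extension a crossed module, and makes every homomorphism over $G$ between central extensions equivariant. It therefore suffices to construct an initial central extension with a lift of $\varphi$, and to compute its kernel.

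**Construction.** Choose a free group $L$ mapping onto $G$. Let $W=\Gamma*L$, and let $R$ be the kernel of the resulting map $W\to G$. Put
$$E=\Gamma W'/[W,R],$$
and let $c\colon\Gamma\to E$ be the natural map. Normal generation gives $G=\varphi(\Gamma)G'$, so $E\to G$ is surjective. Its kernel $(R\cap\Gamma W')/[W,R]$ is central.

The group $W/[W,R]$ is the product of $E$ and the central subgroup $R/[W,R]$. Its commutator subgroup $W'/[W,R]$ is therefore $E'$. Hence
$$E=c(\Gamma)E'.\tag{3}$$

**Universality.** Let $M\to G$ be a central extension with a lift $\psi\colon\Gamma\to M$ of $\varphi$. Since $L$ is free, $\psi$ extends to a map $W\to M$ over $G$. This map sends $R$ into $Z(M)$, so it kills $[W,R]$. It thus induces a map $E\to M$ over $G$ that carries $c$ to $\psi$.

Any two such maps agree on $c(\Gamma)$. They also agree on commutators, because their values differ by central elements. By (3) they are equal. Thus $E=\Gamma^\varphi$.

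**The kernel.** The maps $B\Gamma\to BW\to BG$, made into inclusions by mapping cylinders, give an exact sequence
$$H_2(W,\Gamma)\to H_2(G,\Gamma)\to H_2(G,W)\to H_1(W,\Gamma).$$
We may take $BW$ to be the wedge of $B\Gamma$ with a bouquet of circles, so the first term vanishes. The sequence becomes
$$0\to H_2(G,\Gamma)\to R/[W,R]\to W/\Gamma W'.$$
Hence $H_2(G,\Gamma)\cong(R\cap\Gamma W')/[W,R]=\ker(E\to G)$. $\square$

**Remark 5.** *The subgroup $c(\Gamma)$ normally generates $E=\Gamma^\varphi$.* Its normal closure $J$ maps onto $G$, so $E=JZ(E)$ and $E'=J'\le J$. By (3), $E=J$.

## 4. The normal closures tower

**Lemma 6** (Wiegold). *If $Q$ is a finite $p$-group and $|Q:Z(Q)|\le p^a$ for an integer $a\ge0$, then $|Q'|\le p^{a(a-1)/2}$.*

*Proof.* Use induction on $a$. We may assume that $Q$ is nonabelian. Choose $x\notin Z(Q)$ that is central modulo $Z(Q)$. Then $y\mapsto[x,y]$ is a homomorphism $Q\to Z(Q)$ whose kernel contains $\langle x\rangle Z(Q)$. Its image $B$ therefore has order at most $p^{a-1}$.

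The center of $Q/B$ contains $\langle x\rangle Z(Q)/B$, so it has index at most $p^{a-1}$. By induction,
$$|Q'|=|B|\,|(Q/B)'|\le p^{a-1}\,p^{(a-1)(a-2)/2}=p^{a(a-1)/2}.\qquad\square$$

Recall that for a subgroup $Q$ of a finite group $R$, the transfer is a homomorphism $R\to Q/Q'$ that sends each $z\in Q\cap Z(R)$ to $z^{|R:Q|}Q'$ [I, Chapter 5].

*Proof of Theorem 3.* By Theorem 2, Remark 5 and induction, each $\Gamma_i$ is normally generated by the image of $\Gamma$, and each $\Gamma_{i+1}\to\Gamma_i$ is a central extension with kernel $H_2(\Gamma_i,\Gamma)$. If $\Gamma_i$ is finite, so is this kernel, by the exact sequence
$$H_2(\Gamma_i)\to H_2(\Gamma_i,\Gamma)\to H_1(\Gamma).$$
So the tower consists of surjections of finite groups. It suffices to prove the stated bound on their orders.

Fix $i$ and a prime $p$, and put $a=a_p$. The kernel of $\Gamma_i\to G$ lies in a term of the upper central series of $\Gamma_i$, so it is nilpotent. Factor out its $p'$-part, which does not change the $p$-part of $|\Gamma_i|$. We obtain a group $E$ with $E/P\cong G$, where $P$ is a normal $p$-subgroup lying in a term of the upper central series of $E$.

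Let $R=O^p(E)$, and let $Q$ be a Sylow $p$-subgroup of $R$. The $p$-part of $|\Gamma_i|$ is $|E:R|\,|Q|$. We bound the two factors.

The $p$-group $E/R$ is normally generated by the image of $\Gamma$. Since maximal subgroups of a $p$-group are normal, this image is all of $E/R$. Thus $|E:R|$ divides $|\Gamma|$.

If $x\in E$ is a $p'$-element, then $\langle x\rangle P$ is nilpotent, being cyclic modulo a term of its upper central series. So $x$ centralizes $P$. It follows that $A=P\cap R$ is a central $p$-subgroup of $R$. Hence $A\le Z(Q)$ and $Q/A$ embeds in $G$, which gives
$$|Q:Z(Q)|\le|Q:A|\le p^a.$$

The transfer $R\to Q/Q'$ is trivial, because $R$ is generated by $p'$-elements. It sends $z\in A$ to $z^{|R:Q|}Q'$, and $|R:Q|$ is prime to $p$. Therefore $A\le Q'$. By Lemma 6,
$$|Q|=|Q:A|\,|A|\le p^a\,p^{a(a-1)/2}=p^{a(a+1)/2}.$$

So for every prime $p$, the $p$-part of $|\Gamma_i|$ divides $|\Gamma|\,p^{a_p(a_p+1)/2}$. $\square$
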